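\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Weyl algebras and failure of Kodaira vanishing]{Weyl Algebras, Failure of Kodaira Vanishing and the Brauer--Manin Obstruction}
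\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{14G12, 14F22, 14G17, 14F17}
\keywords{Brauer--Manin set, Kodaira vanishing, Weyl algebra, Raynaud surface}

\begin{abstract}
We give a short proof of the theorem of Bernasconi and Valloni on the Brauer--Manin set of varieties violating Kodaira vanishing, without using foliations or descent of the ground field. An example shows that the original formulation needs a saturation hypothesis. Ours does not, and the two agree when that hypothesis holds, as it does for Raynaud surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a global function field $K$ of characteristic $p$. Global reciprocity gives an inclusion
\[
X(K)\subseteq X(\bA_K)^{\Br(X)[p]}
\]
into the set of adelic points orthogonal to the $p$-torsion of the Brauer group (see \cite[Chapter 13]{CTS21}). Bernasconi and Valloni \cite{BV26} discovered that a failure of Kodaira vanishing can make this inclusion an equality outside the image of one inseparable cover. The purpose of this paper is to give a direct proof of their theorem.

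Suppose that $\dim X\geq2$ and that $\cA$ is an ample line bundle with $H^1(X,\cA^{-1})\neq0$, such that $\cA^{p}$ is globally generated and separates points. Then a power $\cL$ of $\cA$ embeds in the sheaf of locally exact forms, and this gives an inclusion $\cL^{p}\subset\Omega^1_X$ with local generators $df_i$. The equations $z_i^p=f_i$ define a purely inseparable cover $Z\to X$ of degree $p$. Let $Y$ be the normalisation of $Z$. If $X$ has a model $\widetilde X$ over $K^p$, then $Y$ is the quotient by a foliation $\widetilde X/\widetilde\cF$ considered in \cite{BV26}.

\begin{theorem}[See Theorem \ref{thm: main}]\label{thm: intro}
With this notation, every point of $X(\bA_K)^{\Br(X)[p]}$ which does not lift to $Z(\bA_K)$ belongs to $X(K)$. If $\cL^{p}\subset\Omega^1_X$ is saturated, then $Z=Y$.
\end{theorem}

This differs from \cite[Theorems 1.1 and 2.18]{BV26} in two ways. First, nothing is required to descend to $K^p$. Second, those theorems are stated for $Y$, with no mention of saturation. Their proof uses it tacitly: it applies \cite[Theorem 2.13]{BV26}, which concerns the full annihilator of the foliation, to the subsheaf $\cL^{p}$. Without saturation the statement for $Y$ is false, even for a surface with a regular foliation (Proposition \ref{prop: counterexample}). Thus we prove the original statement in the saturated case, and a corrected statement in all cases. The correction does not affect the application to Raynaud surfaces \cite[Theorem 1.2]{BV26}, which we also recover.

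\begin{theorem}\label{thm: intro raynaud}
Over every global function field there are infinitely many Raynaud surfaces $X$ with an ample invertible sheaf $\cA$ of locally exact forms such that $\cA^{p}\subset\Omega^1_X$ is saturated, is globally generated and separates points. On these surfaces every point of $X(\bA_K)^{\Br(X)[p]}$ which does not lift to $Y(\bA_K)$ is rational.
\end{theorem}

Let us compare with earlier work. Brauer--Manin sets over function fields were described by Poonen and Voloch \cite{PV10} for many subvarieties of abelian varieties, and by Creutz and Voloch \cite{CV22} for constant curves. The argument of \cite{BV26} has two parts. The arithmetic part is a theorem of Valloni \cite[Theorem 1.4]{Val24}, whose Brauer classes are obtained from $1$-forms through the Cartier operator and the cohomology of logarithmic forms. The geometric part interprets the vanishing of these forms at a point. It proceeds through a splitting of the sequence of K\"ahler differentials, descent of foliations, a factorisation of Frobenius and a lifting criterion \cite[\S2.2]{BV26}. In a related direction, \cite{Val26} translates a differential condition on a K3 surface into lifting along explicit inseparable covers.

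We keep Valloni's idea of combining residues with adelic duality and then taking ratios of global forms \cite[Theorems 1.1 and 1.4]{Val24}, but we use no result of \cite{Val24} or \cite{BV26}. The cover $Z$ is the classical torsor attached to a failure of Kodaira vanishing \cite{Eke88,Muk13}. The Azumaya property of the Weyl algebra is due to Revoy \cite{Rev73}, and its relation to the Brauer classes of $1$-forms is also known \cite[\S4]{OV07}.

\subsection*{Plan of the article and proofs}
The coordinates $z_i$ on $Z$ differ by affine substitutions, and an affine substitution in $z$ extends to the Weyl algebra. Consequently, for a section $s=(s_i)$ of $\cL^{p}$, the relations
\[
z_i^p=f_i,\qquad \partial_i^p=s_i,\qquad \partial_iz_i-z_i\partial_i=1
\]
define an Azumaya algebra on all of $X$. Its invariant at a local point $x_v$ is given by the residue of $s_i(x_v)\,d(f_i(x_v))$, and $x_v$ lifts to $Z$ exactly when $d(f_i(x_v))=0$. These two observations replace the cohomological construction and the theory of foliations, respectively.

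Section \ref{sec: proof} contains the whole proof of Theorem \ref{thm: intro}. Section \ref{sec: Raynaud} treats Raynaud surfaces, and Section \ref{sec: saturation} gives the counterexample.

\section{Inseparable covers, Weyl algebras and Brauer--Manin obstruction}\label{sec: proof}

After fixing notation, we construct the cover and the algebras from the same local data, and then prove Theorem \ref{thm: main}.

\subsection{Conventions and notations}
\begin{enumerate}
\item Varieties are geometrically connected and of positive dimension. We write $\cL^n$ for $\cL^{\otimes n}$. A globally generated line bundle \emph{separates points} if the associated morphism is injective on geometric points.
\item Differentials are absolute unless a base is indicated. For $X$ smooth, with absolute Frobenius $F$, the sheaf of locally exact forms is $B^1_X\cong F_*\cO_X/\cO_X$. A function $g$ acts on it by $df\mapsto g^p\,df$.
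\item The field $K$ is a global function field of characteristic $p$, with completions $K_v$ and residue fields $k_v$. Fix $t\in K\setminus K^p$. For $L=K$ or $K_v$, the form $dt$ is a basis of $\Omega^1_L$, and $da=0$ if and only if $a\in L^p$. In particular $K\cap K_v^p=K^p$.
\item We put $r_v=\Tr_{k_v/\bF_p}\circ\Res_v\colon\Omega^1_{K_v}\to\bF_p$, and identify $\bF_p$ with $\frac1p\mathbb Z/\mathbb Z$.
\end{enumerate}
We need two textbook facts from number theory.

\subsubsection*{Schmid's formula}
For $c\in K_v$ and $b\in K_v^\times$, let $[c,b)$ be the cyclic algebra with generators $\vartheta,z$ and relations $\vartheta^p-\vartheta=c$, $z^p=b$, $\vartheta z=z(\vartheta+1)$. By \cite[XIV, \S5]{Ser79},
\begin{equation}\label{eq: schmid}
\inv_v[c,b)=r_v(c\,db/b).
\end{equation}
The opposite convention for the invariant changes the sign at all places at once, which is immaterial here.

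\subsubsection*{Adelic duality}
Let $\eta_v\in\Omega^1_{K_v}$ be forms, almost all of them regular. If $\sum_v r_v(a\eta_v)=0$ for every $a\in K$, then there is $\eta\in\Omega^1_K$ with $\eta_v=\eta$ for all $v$. This is the equality $K^\perp=K$ in $\bA_K$ \cite[IV, \S2, Theorem 3]{Wei74}, for the character $(a_v)\mapsto\sum_v r_v(a_v\,dt)$.

\subsection{Failure of Kodaira vanishing and inseparable covers}\label{subsec: cover}
Let $\cL$ be an ample line bundle on a smooth projective variety $X$. Twisting $0\to\cO_X\to F_*\cO_X\to B^1_X\to0$ by $\cL^{-1}$ gives, as in \cite{Szp79}, an exact sequence
\begin{equation}\label{eq: frobenius}
0\to\Hom(\cL,B^1_X)\to H^1(X,\cL^{-1})\to H^1(X,\cL^{-p}).
\end{equation}
Fix a nonzero map $\beta\colon\cL\to B^1_X$. Choose an open cover $(U_i)$ and generators $e_i$ of $\cL|_{U_i}$ with $\beta(e_i)=df_i$, and write $e_i=g_{ij}e_j$. Then $df_i=g_{ij}^p\,df_j$, so
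\begin{equation}\label{eq: cocycle}
f_i=g_{ij}^pf_j+b_{ij}^p
\end{equation}
for unique $b_{ij}\in\cO_X(U_i\cap U_j)$. By uniqueness, the substitutions $z_i=g_{ij}z_j+b_{ij}$ satisfy the cocycle condition. They glue the hypersurfaces $z_i^p=f_i$ in $U_i\times\mathbb A^1$ to a finite cover $\rho\colon Z\to X$, which is integral because $df_i\neq0$. For $L=K$ or $K_v$ and $x\in U_i(L)$, we have
\begin{equation}\label{eq: lift}
x\in\rho(Z(L))\iff f_i(x)\in L^p\iff d(f_i(x))=0.
\end{equation}

Let $Y$ be the normalisation of $Z$, with its map $\phi\colon Y\to X$. Let $D$ be the divisorial part of the zero locus of the inclusion $\cL^p\to\Omega^1_X$, $e_i^p\mapsto df_i$. This inclusion is saturated if and only if $D=0$. The next lemma serves only to translate our result into the language of \cite{BV26}.

\begin{lemma}\label{lem: comparison}
The map $Y\to Z$ is an isomorphism over $X\setminus D$. If $X=\widetilde X\times_{K,F_K}K$, then the annihilator of $\cL^p\to\Omega^1_{X/K}$ descends to a sheaf $\widetilde\cF$ of derivations of $\widetilde X$, and $Y=\widetilde X/\widetilde\cF$ over $X$.
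\end{lemma}

\begin{proof}
Let $(A,\fm)$ be the local ring of a point where $df_i$ does not vanish. If $f_i$ is not a $p$-th power modulo $\fm$, then $\fm$ generates the maximal ideal of $A[z]/(z^p-f_i)$. Otherwise $f_i=c^p+h$ with $h\in\fm\setminus\fm^2$, and we are adjoining a root of a regular parameter. In both cases the ring is regular. So over $X\setminus D$ the hypersurface $Z$ is regular in codimension one, hence normal.

Now let $\cO_X=\cO_{\widetilde X}\otimes_{K,F_K}K$. The derivation $\delta=1\otimes d/dt$ has kernel $\cO_{\widetilde X}\otimes1$. By \eqref{eq: cocycle}, $e_i^p\mapsto\delta f_i$ defines a map $\cL^p\to\cO_X$, which is zero by ampleness. Thus $f_i=\widetilde f_i\otimes1$, and the annihilator descends to the sheaf $\widetilde\cF$ of $K$-derivations killing $\widetilde f_i$. The relative Frobenius $\widetilde X\to X$ identifies $K(X)$ with $K\cdot K(\widetilde X)^p$ and $f_i$ with $\widetilde f_i^{\,p}$, so $K(Z)=K(X)(\widetilde f_i)$. Generically $\widetilde\cF$ consists of all derivations of $K(\widetilde X)$ over $K(Z)$. Their field of constants is $K(Z)$, as one sees from a $p$-basis. The functions killed by $\widetilde\cF$ therefore form the sheaf $\cO_{\widetilde X}\cap K(Z)$, which is the integral closure of $\cO_X$ in $K(Z)$.
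\end{proof}

\subsection{Weyl algebras and the Brauer--Manin obstruction}
For elements $a,b$ of a commutative $\bF_p$-algebra $A$, put
\[
W(a,b)=A\langle\partial,z\rangle/(\partial^p-a,\ z^p-b,\ \partial z-z\partial-1).
\]
The following is classical; the first half of the proof is the one in \cite[\S5.1]{BK05}.

\begin{lemma}\label{lem: weyl}
The algebra $W(a,b)$ is Azumaya of degree $p$. If $A=K_v$, its invariant is $r_v(a\,db)$.
\end{lemma}

\begin{proof}
For the first claim we may adjoin $p$-th roots of $a$ and $b$, since this is a faithfully flat extension. Translating $\partial$ and $z$ by these roots reduces us to $a=b=0$, and so to $A=\bF_p$. The algebra is spanned by the $z^i\partial^j$ with $0\leq i,j<p$, and it acts on $\bF_p[z]/(z^p)$ with $\partial=d/dz$. These $p^2$ operators are independent: apply a linear relation to $1,z,\dots,z^{p-1}$ in turn. Hence $W(0,0)\cong M_p(\bF_p)$.

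Let $A=K_v$. If $b=0$, then $z$ is a nonzero nilpotent in a central simple algebra of prime degree, which therefore splits. If $b\neq0$, put $\vartheta=z\partial$. Then $\vartheta z=z(\vartheta+1)$, and induction gives $z^j\partial^j=\vartheta(\vartheta-1)\cdots(\vartheta-j+1)$. For $j=p$ this reads $ab=\vartheta^p-\vartheta$. So $W(a,b)\cong[ab,b)$, and \eqref{eq: schmid} applies.
\end{proof}

For $s\in H^0(X,\cL^p)$ write $s=s_ie_i^p$, so that $s_i=g_{ij}^{-p}s_j$. The image of $s$ in $H^0(X,\Omega^1_X)$ is the form $\omega_s=s_i\,df_i$.

\begin{proposition}\label{prop: gluing}
The algebras $W(s_i,f_i)$ glue to an Azumaya algebra $W_s$ on $X$. Its class lies in $\Br(X)[p]$, and $\inv_vW_s(x_v)=r_v(x_v^*\omega_s)$ for all $x_v\in X(K_v)$.
\end{proposition}

\begin{proof}
The substitutions
\[
z_i=g_{ij}z_j+b_{ij},\qquad \partial_i=g_{ij}^{-1}\partial_j
\]
satisfy the cocycle condition. They preserve the three defining relations, by \eqref{eq: cocycle} and because $g_{ij}$ and $b_{ij}$ are central. The rest follows from Lemma \ref{lem: weyl}, since the class of an Azumaya algebra is killed by its degree.
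\end{proof}

We can now prove the main result. Conditions (a) and (b) below are those of \cite[Theorem 2.18]{BV26}.

\begin{theorem}\label{thm: main}
Let $\cA$ be an ample line bundle on a smooth projective variety $X$ over $K$. Define $\cL$ in either of the following situations:
\begin{enumerate}
\item[(a)] $H^1(X,\cA^{-1})\neq0$, there is a least $n\geq1$ with $H^1(X,\cA^{-p^n})=0$, and $\cL=\cA^{p^{n-1}}$;
\item[(b)] $H^0(X,B^1_X\otimes\cA^{-1})\neq0$, and $\cL=\cA$.
\end{enumerate}
Suppose that $\cL^p$ is globally generated, with associated morphism $\psi\colon X\to\bP^N_K$. Then there is a nonzero map $\beta\colon\cL\to B^1_X$, and for any such map the following hold.
\begin{enumerate}
\item[(i)] If $(x_v)\in X(\bA_K)^{\Br(X)[p]}$ is not in $\rho(Z(\bA_K))$, then $\psi((x_v))\in\bP^N(K)$.
\item[(ii)] If $\cL^p$ also separates points, then every such $(x_v)$ lies in $X(K)$, and
\[
\bigl(X(\bA_K)\setminus\rho(Z(\bA_K))\bigr)^{\Br(X)[p]}=X(K)\setminus\rho(Z(K)).
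\]
\item[(iii)] If $\cL^p\subset\Omega^1_X$ is saturated, then \textup{(i)} and \textup{(ii)} hold with $\phi\colon Y\to X$ in place of $\rho$. In general, a local point outside $D$ lifts to $Y$ if and only if it lifts to $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\beta$ exists by \eqref{eq: frobenius} in case (a), and by assumption in case (b).

(i) Let $s\in H^0(X,\cL^p)$. Almost all the forms $x_v^*\omega_s$ are regular, because $\omega_s$ extends to a proper model of $X$ away from finitely many places. Orthogonality to the algebras $W_{as}$ says that $\sum_v r_v(a\,x_v^*\omega_s)=0$ for all $a\in K$. By adelic duality there is $\lambda(s)\in K$ such that
\begin{equation}\label{eq: key}
s_i(x_v)\,d(f_i(x_v))=\lambda(s)\,dt\qquad\text{for all $v$ and $i$ with $x_v\in U_i(K_v)$.}
\end{equation}
By \eqref{eq: lift}, the factor $d(f_i(x_v))$ is nonzero at some place, so global generation gives $\lambda(s)\neq0$ for some $s$. Then \eqref{eq: key} shows that this factor is nonzero at every place. It does not depend on $s$. Hence, if $s^{(0)},\dots,s^{(N)}$ is the basis defining $\psi$, we get
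\[
\psi(x_v)=[\lambda(s^{(0)}):\dots:\lambda(s^{(N)})]\in\bP^N(K)\qquad\text{for all }v.
\]

(ii) The fibre of $\psi$ over this rational point contains all the $x_v$ and has only one geometric point. It is therefore supported at one closed point $x$, whose residue field is purely inseparable over $K$ and embeds in $K_v$. Since $K\cap K_v^p=K^p$, this field is $K$, and $x_v=x$ for all $v$. Conversely, a rational point is orthogonal to $\Br(X)$, and by \eqref{eq: lift} it lifts to $Z(\bA_K)$ if and only if it lifts to $Z(K)$.

(iii) This follows from Lemma \ref{lem: comparison}.
\end{proof}

Theorem \ref{thm: intro} follows. Indeed, for $\dim X\geq2$ the integer $n$ exists by Serre duality and Serre vanishing, and $\cL^p$ is a positive power of $\cA^p$.

\section{Raynaud surfaces}\label{sec: Raynaud}

We check saturation and separation of points for Raynaud surfaces by viewing them as inseparable covers of ruled surfaces. The constructions make sense over any field $k$ of characteristic $p$. We omit pull-backs from the base curve in the notation.

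\subsection{Tango curves}
Let $e\geq2$ be prime to $p$. A \emph{Tango structure of index $e$} on a smooth projective curve $C$ consists of an ample line bundle $\cN$ and a map $\cN^e\to B^1_C$ inducing an isomorphism $\cN^{pe}\cong\Omega^1_{C/k}$. As in \S\ref{subsec: cover}, local generators $\nu_i=c_{ij}\nu_j$ of $\cN$ give functions $\xi_i$ with $\xi_i=c_{ij}^{pe}\xi_j+b_{ij}^p$. Each $\xi_i$ is an \'etale coordinate on $C$. Put $\theta=\cN^p$.

\begin{example}[{Compare \cite[Example 1.3]{Muk13}}]\label{ex: plane}
Choose $r\geq1$ such that $m=er+3$ is divisible by $p$; there are infinitely many choices. The projective plane curve $C$ with affine equation $\zeta^m-\zeta=\xi^{m-1}$ is smooth over $\bF_p$. It has one point $Q$ at infinity, and $\cO_C(1)=\cO_C(mQ)$. As $\xi$ is an \'etale coordinate on $C\setminus Q$, the divisor of $d\xi$ is $m(m-3)Q$. For a uniformiser $\tau$ at $Q$, the function $\tau^{-m(m-3)}\xi$ has regular differential, so its polar part is a $p$-th power. Hence $d\xi$ defines a Tango structure of index $e$ with $\cN=\cO_C((mr/p)Q)$. Here $\theta=\cO_C(r)$ is very ample.
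\end{example}

\subsection{Raynaud surfaces and their Brauer--Manin set}
Let $R\to C$ be the $\bP^1$-bundle with fibre coordinates $w_i=c_{ij}^pw_j$, and let $\cO_R(1)$ be the line bundle of the section $w_i=\infty$. Its direct image is $\cO_C\oplus\theta$. Let $\pi\colon X\to R$ be the normalisation of $R$ in the extension
\[
y_i^p=w_i^e+\xi_i,
\]
which does not depend on $i$. Denote by $\Sigma$ and $T$ the reduced preimages of the sections $w_i=0$ and $w_i=\infty$, and put $\cA=\cO_X((e-1)T)\otimes\cN$. If $e$ divides $p+1$, then $X$ is the Raynaud surface of \cite{Ray78} and \cite[\S3.2]{BV26}, since that surface is normal, is finite over $R$ and has the same equation. For generalisations of Raynaud's construction see also \cite{Tak92,Muk13}. Part (1) below corresponds to \cite[Propositions 3.10 and 3.11]{BV26}.

\begin{proposition}\label{prop: raynaud}
The surface $X$ is smooth and $\cA$ is ample. Moreover:
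\begin{enumerate}
\item the rule $\nu_i\mapsto dw_i$ defines a map $\beta\colon\cA\to B^1_X$, and $\cA^p\to\Omega^1_{X/k}$ vanishes nowhere;
\item if $\theta$ is very ample, then $\cA^p$ is globally generated and separates points;
\item if $\theta$ is globally generated and $\Omega^1_{C/k}$ is very ample, then $\cA^p$ is globally generated and separates each geometric point outside $\Sigma$ from all other points.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the index $i$. On $X\setminus T$ the functions $w,y$ are \'etale coordinates, so smoothness and (1) are clear there. Near $T$, choose positive integers $a,b$ with $ae+1=pb$, and put $q=1/w$ and $u=y^aq^b$. Then $u$ generates the extension, and
\[
u^p=q(1+\xi q^e)^a.
\]
This equation is smooth along $q=0$, so it describes $X$ there, and $T=\{u=0\}\cong C$. The generator $u^{1-e}\nu$ of $\cA$ is sent to $u^{p(1-e)}dw=df$, where
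\[
f=u^{p(1-e)}(w-u^{-p})=u^{-pe}\bigl((1+\xi q^e)^a-1\bigr).
\]
The function $f$ is regular along $T$ and restricts to the \'etale coordinate $a\xi$. This proves (1).

We have $\cA^p=\pi^*(\cO_R(e-1)\otimes\theta)$, and $\pi$ is finite and injective on geometric points. The bundle $\cO_R(1)\otimes\theta$ has direct image $\theta\oplus\theta^2$, so it is ample, and very ample if $\theta$ is. Likewise $\cO_R(1)$ is nef, and globally generated if $\theta$ is. This gives ampleness, (2), and the first claim of (3). Finally, $\cA^p$ has the sections $w^jH^0(C,\theta^{j+1})$ for $0\leq j\leq e-1$. Those with $j=e-1$ have common zero set $\Sigma$. Outside $\Sigma$ they determine the point of $C$, since $\theta^e\cong\Omega^1_{C/k}$. Those with $j=e-2$ then determine $w$.
\end{proof}

For $e=2$ and data descending to $K^p$, the next result is \cite[Theorem 3.15]{BV26}, whose proof also takes $C$ to be non-hyperelliptic.

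\begin{theorem}\label{thm: raynaud}
Let $k=K$. If $\theta$ is globally generated and $\Omega^1_{C/K}$ is very ample, then
\[
\bigl(X(\bA_K)\setminus\phi(Y(\bA_K))\bigr)^{\Br(X)[p]}=X(K)\setminus\phi(Y(K)).
\]
\end{theorem}

\begin{proof}
We have $Y=Z$ by Proposition \ref{prop: raynaud}(1). Over $X\setminus T$ this cover is $z_i^p=w_i$, so all points of $\Sigma$ lift. An adelic point in the left-hand side therefore has a component outside $\Sigma$. Its image under $\psi$ is rational by Theorem \ref{thm: main}(i), and the fibre over this image has one geometric point by Proposition \ref{prop: raynaud}(3). The proof of Theorem \ref{thm: main}(ii) now applies unchanged.
\end{proof}

Theorem \ref{thm: intro raynaud} follows by applying these two results to Example \ref{ex: plane} with $e=p+1$, or with $e=2$ if $p$ is odd.

\section{The role of saturation}\label{sec: saturation}

We conclude by showing that $Z$ cannot in general be replaced by $Y$. Two blow-ups of a surface from Section \ref{sec: Raynaud} produce a rational curve which is not tangent to the foliation.

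\begin{proposition}\label{prop: counterexample}
Over $K=\bF_2(t)$ there are a smooth projective surface $X$ and an ample line bundle $\cA$, both defined over $\bF_2$, such that:
\begin{enumerate}
\item $\cA^2$ is globally generated and separates points;
\item $H^1(X,\cA^{-1})\neq0$ and $H^1(X,\cA^{-2})=0$;
\item all nonzero maps $\cA\to B^1_X$ define the same foliation, which is regular;
\item some point of $X(\bA_K)^{\Br(X)}$ lies neither in $X(K)$ nor in $\phi(Y(\bA_K))$, and its image under $\psi$ is not rational.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $p=2$, $e=7$ and $r=5$ in Example \ref{ex: plane}, and write $\pi\colon S\to R$ and $\cA_S$ for the resulting surface and line bundle. The bundles $\cH=\cO_R(1)\otimes\cO_C(1)$ and $\cH'=\cO_R(2)\otimes\cO_C(1)$ are very ample, and $\cA_S^2=\pi^*(\cH^4\otimes\cH')$.

Let $P\in S$ be the point $\xi=\zeta=w=y=0$. Then $w,y$ are local parameters at $P$, and $w,y^2$ generate the maximal ideal $\fm$ of $\pi(P)$. Let $\sigma\colon X\to S$ be the blow-up of the ideal
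\[
I=(w,y)(w,y^2)=(w^2,wy,y^3)
\]
supported at $P$. It is the composite of two blow-ups of points. Over a neighbourhood of $P$ it has three charts, with coordinates
\begin{equation}\label{eq: charts}
(w,\ y/w),\qquad (y,\ h),\qquad (w/y,\ 1/h),\qquad\text{where }h=w/y^2.
\end{equation}
The second exceptional curve $E\cong\bP^1$ has coordinate $h$. Write $I\cO_X=\cO_X(-G)$ and put $\cA=\sigma^*\cA_S(-G)$.

(1) The squares of the generators of $I$ generate an ideal $J=(w^4,w^2y^2,y^6)$ of $\cO_R$, supported at $\pi(P)$ and containing $\fm^4$. Since $\cH$ is very ample, $\fm^4\otimes\cH^4$ is globally generated and $H^0(R,\cH^4)$ surjects onto $\cH^4/\fm^4\cH^4$. So $J\otimes\cH^4$ is globally generated. Its sections generate $\sigma^*\pi^*\cH^4(-2G)$. They separate the points of $\sigma^{-1}(P)\subset\bP^2$, because their restrictions include the squares of the homogeneous coordinates. All other pairs of points are separated by $\sigma^*\pi^*\cH'$. This proves (1), and so $\cA$ is ample.

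(2) and (3) The composite $\cA\subset\sigma^*\cA_S\to B^1_X$ is nonzero, so $H^1(X,\cA^{-1})\neq0$ by \eqref{eq: frobenius}. Let $\mathcal C$ be the saturation of $\cA^2$ in the sheaf of relative differentials. Since
\[
dw=y^2\,dh=(w/y)^2\,d(1/h),
\]
it is generated in the charts \eqref{eq: charts} by $dw$, $dh$ and $d(1/h)$. Together with Proposition \ref{prop: raynaud}(1), this shows that $\mathcal C$ is a subbundle, that is, the foliation is regular.

Extend scalars to an algebraically closed field $k$, and let $\mathcal B\subset\Omega^1_{X/k}$ be an ample invertible subsheaf. A general fibre $\Phi$ of $X\to C$ is an integral rational curve, so $\mathcal B$ maps to zero in the differentials of its normalisation. Hence $\mathcal B$ is generically spanned by $d\xi=w^6dw$, and $\mathcal B\subset\mathcal C$. This proves (3). It also gives $\mathcal B\cdot\Phi\leq\mathcal C\cdot\Phi=2(\cA\cdot\Phi)$, so $\Hom(\cA^{2^j},B^1_X)=0$ for $j\geq1$. By \eqref{eq: frobenius}, the group $H^1(X,\cA^{-2})$ injects into $H^1(X,\cA^{-2^j})$ for all $j\geq1$, and therefore vanishes.

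(4) Every adelic point of $E$ is orthogonal to $\Br(X)$, since $\Br(\bP^1_K)=\Br(K)$. Take the point $h=t$ of $E$ at one place $v_0$, and the point $h=0$ at all other places. This adelic point is not rational, and by (1) neither is its image under $\psi$. The normal surface $Y$ has function field $K(X)(\sqrt w)=K(X)(\sqrt h)$, so $\sqrt h$ is regular on $Y$ over the second chart. As $t$ is not a square in $K_{v_0}$, the component at $v_0$ does not lift to $Y$.
\end{proof}

\end{document}
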